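# Smooth initial data do not improve the vanishing viscosity rate for systems of conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a genuinely nonlinear system of conservation laws with data of small total variation, Bressan and Yang proved that the viscous approximation converges in $L^1$ at the rate $\sqrt\varepsilon\,|\log\varepsilon|$. Rates of order almost $\varepsilon$ are known for classes of piecewise smooth solutions, and for a convex scalar law these cover generic smooth data. We prove that, for systems, smoothness of the datum does not improve the exponent $1/2$. We construct a symmetric, strictly hyperbolic, genuinely nonlinear $3\times3$ system and arbitrarily small $C_c^\infty$ data for which the error is not $O(\varepsilon^\alpha)$ for any $\alpha>1/2$. The same solutions cannot be approximated beyond first order by piecewise polynomials with free knots. The proof follows the reflections of one shock on a hierarchy of shocks of another family.

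**Keywords:** conservation laws, vanishing viscosity, convergence rate, wave front-tracking.

**MSC (2020):** 35L65, 35B25, 41A25.

## 1. Introduction

We study how fast the solutions of the parabolic system
$$\partial_tU^\varepsilon+\partial_x[F(U^\varepsilon)]=\varepsilon\,\partial^2_{xx}U^\varepsilon \tag{1.1}$$
converge, as $\varepsilon\to0^+$, to the solution of the system of conservation laws
$$\partial_tU+\partial_x[F(U)]=0. \tag{1.2}$$
Here $t\ge0$, $x\in\mathbb R$, the unknowns take values in $\mathbb R^d$, and $F$ is smooth. The two problems have the same initial datum $U_0$. Given $T>0$, we measure the error by
$$E(\varepsilon):=\int_0^T\|U^\varepsilon(t)-U(t)\|_{L^1(\mathbb R)}\,dt .$$
System (1.2) is *strictly hyperbolic* if $DF$ has real eigenvalues $\lambda_1<\dots<\lambda_d$. With $r_1,\dots,r_d$ the corresponding eigenvectors, the $i$-th field is *genuinely nonlinear* if $\nabla\lambda_i\cdot r_i\neq0$. General references are the books by Bressan [4] and Dafermos [8].

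Consider first the scalar case. For data of bounded variation, Kuznetsov's method [11] gives $E(\varepsilon)=O(\sqrt\varepsilon)$. Şabac [13] showed that the analogous bound for monotone schemes is attained by rough data, even for nonlinear fluxes. Smooth data behave much better. If the flux is convex and the solution is piecewise smooth, Tang and Teng [15] proved the rate $\varepsilon|\log\varepsilon|$, which is optimal by a result of Wang [16]. By Schaeffer's theorem [14], generic smooth data do give piecewise smooth solutions; see [5] for the viscous patterns near their singularities. Moreover, DeVore and Lucier [9] proved that solutions with smooth data can be approximated to arbitrarily high order by piecewise polynomials with free knots.

For strictly hyperbolic systems and data of small total variation, Bianchini and Bressan [3] proved that $U^\varepsilon$ converges to a limit $U$, which we call the *admissible solution*. The general error estimate is the following.

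**Theorem 1.1 (Bressan and Yang [6]).** *If (1.2) is strictly hyperbolic, all fields are genuinely nonlinear and $\operatorname{TotVar}U_0$ is small, then*
$$\|U^\varepsilon(t)-U(t)\|_{L^1}\le C(1+t)\sqrt\varepsilon\,|\log\varepsilon|\operatorname{TotVar}U_0 .$$

Goodman and Xin [10] obtained the rate $\varepsilon^\gamma$, for every $\gamma<1$, for piecewise smooth solutions with finitely many non-interacting shocks; see also Yu [17]. Anderson, Chaturvedi and Graham [1] treated smooth solutions up to the formation of a nondegenerate shock. These results do not cover all smooth data, since Caravenna and Spinolo [7] found an open set of smooth data that develop infinitely many shocks. However, the shocks they count have geometrically decreasing strengths, and they yield no obstruction to a rate close to $\varepsilon$. As far as we know, it has remained open whether $U_0\in C_c^\infty$ implies an exponent better than $1/2$ in Theorem 1.1. We prove that it does not.

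Let $\Sigma_{K,r}$ be the set of functions that are polynomials of degree at most $r$ on each interval of some partition of $\mathbb R$ into at most $K$ intervals.

**Theorem 1.2.** *There are a smooth function $H:\mathbb R^3\to\mathbb R$ and a ball $\mathcal B$ centered at the origin such that the flux $F=\nabla H$ has the following properties.*

1. *In $\mathcal B$, system (1.2) is strictly hyperbolic, every field is genuinely nonlinear, and $|U|^2/2$ is an entropy.*
2. *For every $T,\delta>0$ there is $U_0\in C^\infty_c(\mathbb R;\mathcal B)$, with $\operatorname{TotVar}U_0\le\delta$, such that*
$$\limsup_{\varepsilon\to0^+}\varepsilon^{-\alpha}E(\varepsilon)=+\infty\qquad\text{for every }\alpha>1/2 .$$
3. *For the same datum, every $r\in\mathbb N$ and every $\alpha>1$,*
$$\limsup_{K\to\infty}K^{\alpha}\int_0^T\operatorname{dist}_{L^1}\big(U(t),\Sigma_{K,r}\big)\,dt=+\infty .$$

We add some comments on the statement.

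- Both exponents are sharp. Theorem 1.1 gives $\liminf_{\varepsilon\to0^+}\log E(\varepsilon)/\log\varepsilon=1/2$, and every compactly supported $BV$ function lies within $O(1/K)$ of $\Sigma_{K,0}$.
- Genuine nonlinearity of all fields is the main point. If one field is linearly degenerate, a single contact discontinuity is already spread over a layer of width $\sqrt\varepsilon$.
- Property 3 applies to every numerical method with piecewise polynomial output of bounded degree, whatever its formal order and however its mesh is adapted.
- The lower bounds hold along sequences, and we do not claim that the datum is generic. The flux is explicit and $C^\infty$, but not analytic. We do not address $2\times2$ systems.

Let us describe the proof. As in the scalar examples with rough data, slow convergence is caused by many small, well separated jumps. A small smooth perturbation of a compression wave can create $N$ shocks, but only in a region whose size is a large negative power of $N$. We compensate for this loss by multiplication. A shock that crosses $N$ shocks of the second family produces $N$ reflected shocks. After $m$ such rounds there are about $N^m$ shocks, and for large $m$ the initial loss no longer affects the exponent.

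Repeated reflection on shocks of the second family goes back to Baiti and Jenssen [2]. From Caravenna and Spinolo [7] we take two further techniques: creating these shocks from compression waves, and choosing the background state so that their interactions produce shocks. Three difficulties have to be overcome here.

- The nonlinear displacement of the reflected shocks can be far larger than their mutual distance. We must show that many of them nevertheless stay apart.
- Our system has a convex entropy and its interactions can produce rarefactions. We must show that these are too weak to cancel the reflected shocks.
- We need a lower bound on the error for a viscous system. We obtain it by leading the shocks into a range of states where the equations decouple.

Known results are recalled in §2. In §3 we define the system and study its interactions. In §4 we construct the basic wave pattern and state its properties. These properties, and then Theorem 1.2, are proved in §5. A list of symbols closes the paper.

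## 2. Overview of previous results

Throughout this section the system is strictly hyperbolic and genuinely nonlinear in a small ball, and all characteristic speeds are smaller than $2$ in absolute value.

### 2.1. The viscous and inviscid semigroups

By [3, Theorem 1], there are constants $C,L$, independent of $\varepsilon$, with the following property. For data of small total variation with values in a smaller ball, (1.1) has a unique global solution $S^\varepsilon_tU_0$, and
$$\operatorname{TotVar}S_t^\varepsilon U_0\le C\operatorname{TotVar}U_0,\qquad\|S^\varepsilon_tU_0-S^\varepsilon_tU_0'\|_{L^1}\le L\|U_0-U_0'\|_{L^1}. \tag{2.1}$$
The admissible solution $S_tU_0=\lim S^\varepsilon_tU_0$ satisfies the same estimates.

The value of $S_tU_0$ on $[x_1+2t,x_2-2t]$ depends only on the restriction of $U_0$ to $[x_1,x_2]$, see [4]. If there is a uniformly convex entropy, $S_tU_0$ coincides with the classical solution on every such trapezoid where the latter exists [8, Chapter 5].

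### 2.2. The wave front-tracking approximation

Let $s\mapsto\Psi_i(s)(U)$ be the $i$-th wave curve, consisting of shocks for $s<0$ and rarefactions for $s>0$. It is of class $C^{2,1}$, and it differs from the smooth Hugoniot curve by $O((s^+)^3)$. We call $s$ the *size* and $|s|$ the *strength* of the wave. If waves of families $i',i''$ and sizes $s',s''$ interact, the outgoing sizes satisfy
$$\sum_i|s_i-\delta_{ii'}s'-\delta_{ii''}s''|\le C|s's''|. \tag{2.2}$$

We use the approximations $U^\nu$, $\nu\to0^+$, constructed in [4, Chapters 7 and 8]. They have the following properties.

1. $U^\nu$ is piecewise constant, with finitely many fronts and interactions. Each interaction involves two fronts.
2. A physical $i$-front joins $U^-$ to $\Psi_i(s)(U^-)$ and has speed $\lambda_i(U^-)+O(|s|+\nu)$. Rarefaction fronts have size at most $\nu$. Non-physical fronts have total strength at most $\nu$.
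3. At $t=0$, and when two physical fronts with $|s's''|\ge\nu$ interact, the outgoing sizes are those of the exact Riemann solution. At any other interaction, either the same is true, or the physical sizes are left unchanged (they are added if the families coincide). An incoming family leaves an interaction as at most one front.
4. The total variation is bounded by $C\operatorname{TotVar}U^\nu(0)$, and the sum of $|s's''|$ over all interactions is bounded by $C(\operatorname{TotVar}U^\nu(0))^2$.
5. If $U^\nu(0)\to U_0$ in $L^1$ with uniformly small total variation, then $U^\nu(t)\to S_tU_0$ in $L^1_{\rm loc}$ for every $t$.

## 3. Preliminary results concerning the system

We define the flux in §3.1 and analyze the interactions that involve the second family in §§3.2–3.4. In §3.5 we prove an estimate for the viscous Burgers equation. From now on, $C$ and the constants in $O(\cdot)$ depend only on $F$.

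### 3.1. The system

Let $\chi(x)=\exp\big(-1/(x-2x^2)\big)$ for $0<x<1/2$, and $\chi=0$ elsewhere. Define $\theta\in C^\infty(\mathbb R)$ by
$$\theta(0)=0,\qquad\theta'(v)=\sum_{n\ge1}2^{-n^2}\chi(2^nv-1),$$
and set $w_n:=2^{-n}$. Note that $\chi'/\chi\to+\infty$ as $x\to0^+$. Hence, for every $M\geq 8$ and every $w=w_n$, there is $\omega_0\in(0,1/M]$ such that
$$\begin{gathered}\theta'=0\text{ on }[w-\omega_0,w],\qquad\theta'>0\text{ on }(w,w+\omega_0],\\ e^{-Mv}\theta'(v)\text{ is nondecreasing on }[w-\omega_0,w+\omega_0].\end{gathered} \tag{3.1}$$

Write $U=(v,z)\in\mathbb R\times\mathbb R^2$ and set
$$e_1(v):=(\cos\theta(v),\sin\theta(v)),\qquad e_3(v):=(-\sin\theta(v),\cos\theta(v)),$$
$$a:=z\cdot e_1(v),\qquad b:=z\cdot e_3(v),\qquad y:=(a,b).$$
We use $(v,y)$ as coordinates. The flux is $F=\nabla H$, where
$$H(U):=\frac{v^3}6-\frac{a^2}2+\frac{a^3}6+\frac{b^2}2+\frac{b^3}6 . \tag{3.2}$$

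Since $DF$ is symmetric, $|U|^2/2$ is an entropy. On the line $z=0$ the eigenvalues are $-1,v,1$, with unit eigenvectors $(0,e_1)$, $(1,0)$, $(0,e_3)$. There $\nabla\lambda_i\cdot r_i=D^3H(r_i,r_i,r_i)=1$. Thus property 1 of Theorem 1.2 holds in a small ball $\mathcal B$ of radius $\rho$, and
$$|\lambda_1+1|+|\lambda_2-v|+|\lambda_3-1|+|\partial_v\lambda_1|+|\partial_v\lambda_3|\le C|y|. \tag{3.3}$$
We fix $\rho\le1/60$ small and $M$ large, depending only on $F$, as required below.

The system has two further features. First, the line $z=0$ is invariant, and on it $v$ solves the Burgers equation. Second, in the slab $w-\omega_0\le v\le w$ the coordinates $(v,a,b)$ are linear. There both (1.1) and (1.2) decouple into three scalar equations, with fluxes
$$v^2/2,\qquad-a+a^2/2,\qquad b+b^2/2. \tag{3.4}$$

We parametrize $\Psi_1,\Psi_2,\Psi_3$ by the increments of $a,v,b$, respectively. Across a 2-wave of size $s$, and at an interaction of two 2-waves, we have respectively
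$$|\Delta y|\le C|y||s|,\qquad|s_1|+|s_3|\le C|y||s's''|, \tag{3.5}$$
where $y$ refers to the left state. Indeed, $\Delta y$, $s_1$ and $s_3$ are $C^{2,1}$ functions that vanish whenever one of the factors on the right vanishes.

In §§3.2–3.4 we fix $w=w_n\le\rho/2$ and assume that the incoming states satisfy
$$|v-w|\le C_0\omega,\qquad|y-\sigma(1,1)|\le C_0\omega\sigma, \tag{3.6}$$
and that incoming 1- and 3-waves have strength at most $\sigma$. Here $C_0$ is the constant of Lemma 5.1, which depends only on $F$. The parameter $\omega$ is small, with $C_0\omega\le\omega_0/2$, and $0<\sigma\ll\omega$.

### 3.2. Analysis of 1-2 and 2-3 interactions

Consider a 2-shock from $v^-$ to $v^+<v^-$. To first order in $y$, its speed is $\lambda=(v^-+v^+)/2$, and the Rankine–Hugoniot conditions say that $(-1-\lambda)ae_1+(1-\lambda)be_3$ is continuous. Therefore $y^+=G(v^-,v^+)y^-$ to first order, where
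$$G(v^-,v^+)=\begin{pmatrix}\cos\varphi&k\sin\varphi\\-k^{-1}\sin\varphi&\cos\varphi\end{pmatrix},\qquad k=\frac{1-\lambda}{1+\lambda},\qquad\varphi=\theta(v^-)-\theta(v^+)\ge0. \tag{3.7}$$
To first order in $y$ and in their size, 1- and 3-waves do not change $v$, and they change $y$ along $f_1=(1,0)$ and $f_3=(0,1)$. The linearized Riemann problem between $(v^-,y^-)$ and $(v^+,y^+)$ is thus
$$y^+-Gy^-=s_1Gf_1+s_3f_3. \tag{3.8}$$

Let $\hat s_i$ be the outgoing sizes obtained by using the Hugoniot curves for both signs of $s$. They are $C^\infty$ functions of the data, and the true sizes satisfy
$$s_i=\hat s_i+O\Big(\sum_j(\hat s_j^+)^3\Big). \tag{3.9}$$

**Lemma 3.1.** *Let a 1- or 3-shock of size $s'$ interact with a 2-shock of size $s''$, and let $(v,y)$ be the left state. The outgoing waves of the two incoming families are shocks. The reflected wave has size*
$$k^{\pm1}s'\tan\varphi+O(\sigma|s's''|),$$
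*where $k$ and $\varphi$ are those of $G(v,v+s'')$.*

*Proof.* The first assertion follows from (2.2). For an incoming 3-shock, the linearized right state is $G(y+s'f_3)$, and (3.8) gives $s_1=ks'\tan\varphi$. For an incoming 1-shock it is $Gy+s'f_1$, and (3.8) gives $s_3=k^{-1}s'\tan\varphi$.

The reflected size $\hat s$ vanishes when $s'=0$ or $s''=0$, so it equals $s's''$ times a smooth function. Evaluating this function at $(y,s')=0$ changes it by $O(\sigma)$. We conclude by (3.9). ∎

### 3.3. Analysis of 2-2 interactions

**Lemma 3.2.** *If two 2-shocks of sizes $s',s''$ interact, the outgoing 2-wave is a shock and $s_1,s_3\le C\sigma^2|s's''|$.*

*Proof.* **Step 1: the linearized interaction.** Let $v_\ell>v_m>v_r$ be the three values of $v$. Set $\mu_1=v_\ell-v_m$, $\mu_2=v_m-v_r$ and $\mu=\mu_1+\mu_2$. Let $G_1,G_2,G$ be the matrices (3.7) of the two incoming shocks and of the merged shock, and put $D=G_2G_1-G$. With the corresponding subscripts on $k$ and $\varphi$,
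$$\begin{aligned}D_{11}&=(1-k_2/k_1)\sin\varphi_1\sin\varphi_2,\qquad D_{22}=(1-k_1/k_2)\sin\varphi_1\sin\varphi_2,\\D_{12}&=(k_1-k)\sin\varphi_1\cos\varphi_2+(k_2-k)\sin\varphi_2\cos\varphi_1,\\D_{21}&=-(k_1^{-1}-k^{-1})\sin\varphi_1\cos\varphi_2-(k_2^{-1}-k^{-1})\sin\varphi_2\cos\varphi_1 .\end{aligned}$$
Set $\gamma_i=\varphi_i/\mu_i$. By (3.1), $\theta'$ is nondecreasing, so $0\le\gamma_2\le\gamma_1$. The incoming speeds are $\lambda+\mu_2/2$ and $\lambda-\mu_1/2$. Taylor's formula gives
$$D=-\mu_1\mu_2(\gamma_1-\gamma_2)\begin{pmatrix}0&(1+\lambda)^{-2}\\(1-\lambda)^{-2}&0\end{pmatrix}+O(\mu_1\mu_2\mu\gamma_1). \tag{3.10}$$

**Step 2: the first term dominates.** By (3.1), $\theta'(v_m-\mu_2u)\le e^{-M\mu u}\theta'(v_m+\mu_1u)$ for $u\in[0,1]$. Since $\theta'$ is nondecreasing and $M\mu\le2$,
$$\gamma_1-\gamma_2\ge(1-e^{-M\mu/2})\int_{1/2}^1\theta'(v_m+\mu_1u)\,du\ge\frac M8\mu\gamma_1. \tag{3.11}$$
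By (3.8), the linear part of $(\hat s_1,\hat s_3)$ is $(Gf_1\,|\,f_3)^{-1}Dy$. We have $G=I+O(\omega)$ and $y=\sigma\big((1,1)+O(\omega)\big)$. Hence this linear part equals
$$-\sigma\mu_1\mu_2(\gamma_1-\gamma_2)\Big((1,1)+O(\rho+M^{-1}+\omega)\Big). \tag{3.12}$$
We choose the parameters so that the last error has norm at most $1/2$. Both components of (3.12) are then nonpositive.

**Step 3: conclusion.** The smooth functions $\hat s_1,\hat s_3$ vanish when $y$, $s'$ or $s''$ vanishes. They therefore differ from their linear parts in $y$ by $O(\sigma^2|s's''|)$. The lemma follows from (2.2) and (3.9). ∎

### 3.4. The Riemann problem left by a compression wave

**Lemma 3.3.** *Let $U^-,U^+$ lie on one integral curve of $r_2$, with $\mu:=v^--v^+>0$. The waves in the solution of the Riemann problem satisfy*
$$s_2=-\mu(1+O(\sigma)),\qquad|s_1|+|s_3|\le C\sigma\mu,\qquad s_1,s_3\le C\sigma^2\mu .$$
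*If $\theta'\ge\kappa$ on $[v^+,v^-]$, then $s_3\le-\kappa\sigma\mu^3/6+C\sigma^2\mu$.*

*Proof.* The smooth functions $\hat s_1$, $\hat s_2+\mu$, $\hat s_3$ vanish when $y^-=0$ or $\mu=0$. This gives the first two estimates, using only $|y^-|\le C\sigma$. It also shows that $\hat s_1,\hat s_3$ differ from their linear parts in $y^-$ by $O(\sigma^2\mu)$.

To compute the linear parts, take a uniform partition $v^-=u_0>\dots>u_p=v^+$. Define $y_0=y^-$ and $y_{i+1}=G(u_i,u_{i+1})y_i$. Hugoniot curves are tangent to $r_2$, so $y_p$ converges to the linear part of $y^+$ as $p\to\infty$. Let $D_i$ be the matrix $D$ associated with the values $u_i,u_{i+1},u_p$. A telescopic sum gives
$$y_p-G(v^-,v^+)y^-=\sum_{i=0}^{p-2}D_iy_i .$$
Since $y_i=\sigma\big((1,1)+O(\omega)\big)$, each summand contributes to the solution of (3.8) a vector of the form (3.12). Hence both linear parts are nonpositive.

If $\theta'\ge\kappa$, then by (3.11) the factors $\mu_1\mu_2(\gamma_1-\gamma_2)$ add up to at least
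$$\kappa\sum_i(u_i-u_{i+1})(u_{i+1}-v^+)^2,$$
which tends to $\kappa\mu^3/3$. We conclude by (3.9). ∎

### 3.5. A gradient estimate for the viscous Burgers equation

**Lemma 3.4.** *Let $u$ be a bounded solution of $u_t+(u^2/2)_x=\varepsilon u_{xx}$, and let $1\le\varepsilon t\le3$. If $|u(t,x+1)-u(t,x-1)|\le1/t$, then $|u_x(t,x)|\le C/t$.*

*Proof.* Set $\beta=2\varepsilon t\in[2,6]$ and
$$Q(x)=\int_{\mathbb R}\exp\Big(\frac{xx'}\beta-\frac{x'^2}{2\beta}-\frac1{2\varepsilon}\int_0^{x'}u(0,\cdot)\Big)dx'.$$
The normalized integrand is a probability density in $x'$. Its mean is $p=\beta Q'/Q$ and its variance is $\beta p'\geq 0$. The Hopf–Cole formula reads $u=(x-p)/t$, so the assumption gives $p(x+1)-p(x-1)\le3$.

The expectation of $e^{\pm(x'-p(x))/\beta}$ equals
$$\frac{Q(x\pm1)}{Q(x)}e^{\mp p(x)/\beta}=\exp\Big(\frac1\beta\int_x^{x\pm1}\big(p-p(x)\big)\Big)\le e^{3/2}.$$
Hence the variance is at most $2\beta^2e^{3/2}$. Thus $0\le p'(x)\le C$, and $u_x=(1-p')/t$ satisfies the claim. ∎

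## 4. Construction of the counter-example

We now build the basic wave pattern, in units where its finest length is $1$. Its initial datum is what a smooth compression wave of the second family leaves at the time of collapse. In §5.6 we insert infinitely many rescaled patterns in one smooth solution.

### 4.1. A hierarchy of mirrors

Fix $w=w_n\le\rho/2$, a small $\omega$ as in §3, and an even integer $m\ge2$. For a large integer $N$, set
$$R_j:=(100N)^j,\qquad A:=R_{m+1},\qquad\sigma:=N^{-2},$$
$$Y_{j,l}:=(-1)^{j+1}R_j\Big(1+\frac lN\Big),\qquad1\le j\le m,\quad1\le l\le N .$$
Positive constants denoted by $c$ or $C_*$ may depend on all the fixed parameters, but not on $N$ or $\nu$.

We will place a 2-shock, called a *mirror*, at each point $Y_{j,l}$. The groups of mirrors lie alternately to the right and to the left of the origin. The spacing in group $j$ is $100R_{j-1}$, which exceeds the length of the train of shocks reflected by group $j-1$. Different mirrors will therefore produce disjoint copies of that train.

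Define a nonincreasing function $X_0$ as follows.

- For $|\lambda-w|>2\omega$, set $X_0(\lambda)=-100A(\lambda-w)/\omega$.
- On $(w-2\omega,w+3\omega/2)$, set $X_0=A$.
- On $(w+3\omega/2,w+2\omega)$, let $X_0$ take the values $0$ and $Y_{j,l}$ in decreasing order. The value $0$ occupies an interval of length $\omega/4$, and each $Y_{j,l}$ an interval of length $\omega/(4mN)$.

Let $X$ be the convolution of $X_0$ with a standard even mollifier of radius $\omega/(16mN)$. Then $X$ is smooth and nonincreasing, and for every $p$
$$X(\lambda)=-100A\,\frac{\lambda-w}\omega\ \text{ if }|\lambda-w|\ge\frac{5\omega}2,\qquad\|X\|_{C^p([w-3\omega,w+3\omega])}\le C_*AN^p. \tag{4.1}$$

### 4.2. Definition of the initial datum $\widehat U_0$

Let $\Lambda_0:\mathbb R\to[w-3\omega,w+3\omega]$ be the nonincreasing generalized inverse of $X$, extended by constants for $|x|\ge300A$. It has a jump of size at least $\omega/8$ at $0$, and a jump of size at least $\omega/(8mN)$ at each $Y_{j,l}$. Moreover,
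$$\Lambda_0\ge w+\omega\ \text{ for }x<A,\qquad\Lambda_0\le w-\omega\ \text{ for }x>A. \tag{4.2}$$

Let $\lambda\mapsto\Gamma_\sigma(\lambda)$ be the integral curve of $r_2$ through the point $(v,y)=(w,\sigma(1,1))$, parametrized by $\lambda_2$. It depends smoothly on $(\sigma,\lambda)$, and $\Gamma_0(\lambda)=(\lambda,0)$. We set
$$\widehat U_0:=\Gamma_\sigma(\Lambda_0),\qquad\widehat U(t):=S_t\widehat U_0,\qquad I:=[8A,12A].$$

**Proposition 4.1.** *For every $r\in\mathbb N$ there is $c>0$ such that the following holds for all large $N$.*

1. *Let $\hat\varepsilon=1/R_m$, $t'\in[10A,10A+R_m]$ and $t''\in[10A+2R_m,10A+3R_m]$. If $Z$ is a datum as in §2.1 that coincides with $\widehat U(t')$ on $[2A,18A]$, then*
$$\|S^{\hat\varepsilon}_{t''-t'}Z-\widehat U(t'')\|_{L^1(I)}\ge c\,\sigma^2 .$$
2. *If $t\in[10A,11A]$ and $P\in\Sigma_{K,r}$ with $K\le cN^m$, then $\|P-\widehat U(t)\|_{L^1(I)}\ge c\,\sigma$.*

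## 5. Proof of the main results

### 5.1. Proof roadmap

- §5.2: we bound the 1- and 3-waves by $C\sigma$ and the rarefactions by $C\sigma^2$.
- §5.3: we show that most members of a separated set of shocks survive and remain separated.
- §5.4: we produce about $N^m$ separated 3-shocks of strength at least $c\sigma N^{-m}$.
- §5.5: we prove Proposition 4.1.
- §5.6: we prove Theorem 1.2.

In §§5.2–5.5, $U^\nu$ is a front-tracking approximation of $\widehat U$ with datum $\Gamma_\sigma(\Lambda_0^\nu)$. Here $\Lambda_0^\nu$ is a nonincreasing step function that approximates $\Lambda_0$. It has the same limits as $\Lambda_0$ at $\pm\infty$, and the same one-sided limits at $0$, $A$ and all the $Y_{j,l}$. We first take $N$ large and then $\nu$ small, depending on $N$.

### 5.2. Wave front-tracking approximation: interaction estimates

We attach three *charges* to a physical front of size $s$:

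- $q_0=|s|$;
- $q_1=|s|$ if the family is 1 or 3, and $q_1=0$ otherwise;
- $q_+=s^+$.

At an interaction, the charge of each family is passed to the outgoing fronts of that family. Any excess is regarded as created, and any defect as destroyed. Let $\Pi_0,\Pi_1,\Pi_+$ be the total amounts ever created, including those present at $t=0^+$.

Two portions of charge meet at most once. If their families differ, this is because the speeds are separated. If the families coincide, the two portions travel on the same front after meeting. Summing over the ordered pairs $(\alpha,\beta)$ of interacting physical fronts, we obtain
$$\sum q_i(\alpha)q_j(\beta)\le\Pi_i\Pi_j,\qquad i,j\in\{0,1,+\}. \tag{5.1}$$
For the same reason, a path that follows fronts of one family is crossed by physical fronts of other families of total strength at most $\Pi_0$.

**Lemma 5.1.** *All states of $U^\nu$ satisfy (3.6), with $C_0$ depending only on $F$. Moreover,*
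$$\Pi_0\le C\omega,\qquad\Pi_1+\sup_t\operatorname{TotVar}y^\nu(t)\le C\omega\sigma,\qquad\Pi_+\le C\sigma^2 .$$

*Proof.* **Step 1: the total strengths.** Property 4 of §2.2 and (2.2) give $\Pi_0\le C\omega$ and $|v-w|\le C\omega$. Let $\bar y=\sup|y^\nu|$. The initial 1- and 3-waves have total strength at most $C\sigma\omega$, by the part of Lemma 3.3 that uses only $|y|\le C\sigma$. By (2.2), (3.5) and (5.1),
$$\Pi_1\le C\sigma\omega+C\bar y\,\Pi_0^2+C\Pi_0\Pi_1,\qquad\operatorname{TotVar}y^\nu(t)\le C(\bar y\,\Pi_0+\Pi_1+\nu).$$
Also, $y^\nu(t,-\infty)=\sigma\big((1,1)+O(\omega)\big)$. Since $\omega$ is small, we can absorb the terms containing $\Pi_1$ and $\bar y$. This gives $\bar y\le3\sigma$, the second estimate of the lemma, and (3.6).

**Step 2: the rarefactions.** All the lemmas of §3 now apply. At $t=0$ the charge $q_+$ is at most $C\sigma^2$, by Lemma 3.3. We estimate the amount created later by (5.1), distinguishing four cases.

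- Interactions involving a rarefaction create at most $C\Pi_0\Pi_+$, by (2.2).
- Interactions of two fronts from the families 1 and 3 create at most $C\Pi_1^2$, by (2.2).
- Interactions of a 2-shock with a 1- or 3-shock create at most $C\sigma\Pi_0\Pi_1$, by Lemma 3.1.
- Interactions of two 2-shocks create at most $C\sigma^2\Pi_0^2$, by Lemma 3.2.

Thus $\Pi_+\le C\sigma^2+C\omega\Pi_+$, and the claim follows. ∎

The next lemma locates the region where the equations decouple.

**Lemma 5.2.** *For $t\le11A$, we have $v^\nu\ge w+\omega/2$ if $x\le A/2$, and $v^\nu\le w-\omega/2$ if $x\ge2A$.*

*Proof.* The 2-fronts have speed at most $2\rho$ in absolute value. By Lemma 5.1, for $\rho$ small,
$$\|v^\nu(t)-v^\nu(0)\|_{L^1}\le Ct(\rho\omega+\sigma)\le\omega A/16 .$$
By (4.2), the function $v^\nu(t)$ is at least $w+3\omega/4$ at some point of $[A/2,A]$, and at most $w-3\omega/4$ at some point of $[A,2A]$. Its positive variation is at most $C(\Pi_++\Pi_1+\nu)\le C\sigma$. This proves both claims. ∎

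### 5.3. Wave front-tracking approximation: persistence of shocks

Set $V_1=V_3=\sigma$ and $V_2=\omega$. By (3.3) and Lemma 5.1,
$$\operatorname{TotVar}\lambda_i(U^\nu(t))\le CV_i. \tag{5.2}$$

**Lemma 5.3.** *During a time interval of length $\tau$, mark some $i$-shocks, possibly at different times, and follow them through the interactions. Assume that their number is bounded independently of $\nu$. Assume also that each of them, when it is marked, has strength at least $s$ and distance at least $g$ from the other shocks being followed.*

*Discard a marked shock as soon as its strength is below $s/2$, or its distance from the next followed shock on the right equals $g/2$. Then, for small $\nu$, the number of discarded shocks is at most*
$$C\Big(\frac{\sigma^2}s+\frac{V_i\tau}g\Big).$$

*Proof.* **Step 1: loss of strength.** By (2.2), merging with a shock does not weaken a marked shock. Crossing fronts of other families multiplies its strength by a total factor at least $1-C\Pi_0\ge3/4$. A rarefaction front of the same family, of size $s''\le\nu\ll s$, is destroyed and reduces the strength by at most $2s''$.

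A shock discarded for the first reason has therefore destroyed at least $s/8$ of the charge $q_+$. The followed shocks are distinct fronts, so there are at most $8\Pi_+/s$ such shocks.

**Step 2: loss of distance.** By (5.2), the absolute differences between the speeds of consecutive followed shocks add up to at most $CV_i$. Consider the distance from a marked shock to the next one on its right. It jumps upward when that neighbor is discarded, and it is reset to a value at least $g$ when a new neighbor is marked.

For the shock to be discarded for the second reason, this distance must decrease continuously by at least $g/2$. Integrating in time, we find at most $CV_i\tau/g$ such shocks. ∎

### 5.4. A lower bound on the number of shocks

**Lemma 5.4.** *For every $t\in[10A,11A]$, the region $|x-t|\le10R_m$ contains at least $cN^m$ 3-shocks of $U^\nu(t)$. Their strengths are at least $c\sigma N^{-m}$, and their mutual distances are at least $c$.*

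*Proof.* Set $\kappa:=\theta'(w+\omega/4)>0$, $t_0:=0$ and $t_j:=3R_j$ for $j\geq1$. We prove the following claim by induction on $j=0,\dots,m$.

*At time $t_j^+$ there are at least $(N/8)^j$ shocks in $|x|\le2t_j$, with strengths at least $c\sigma N^{-j}$ and mutual distances at least $g_j:=16^{-j}$. They belong to family 3 if $j$ is even, and to family 1 if $j$ is odd.*

For $j=0$, Lemma 3.3 provides a 3-shock of strength at least $c\sigma$ issuing from the origin. Assume the claim for $j-1$. We treat the case where $j$ is odd. The other case is obtained by exchanging left with right and family 1 with family 3.

**Step 1: the incoming shocks.** Apply Lemma 5.3 on $[t_{j-1},t_j]$ to the shocks given by the induction hypothesis. At most $C_*\sigma N^j=o(N^{j-1})$ of them are discarded, so at least half survive. Their speeds are $1+O(\sigma)$, and $\sigma R_j=o(R_{j-1})$. Hence throughout this time interval they satisfy
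$$|x-t|\le10R_{j-1}. \tag{5.3}$$

**Step 2: the mirrors.** By Lemma 3.3, a 2-shock of strength at least $c/N$ issues from each point $Y_{j,l}$. Apply Lemma 5.3 to these shocks on $[0,t_j]$, with $g=R_j/N$. At most $C_*\sigma^2N+C\omega N\le N/2$ of them are discarded. The others keep mutual distances at least $50R_{j-1}$, and they stay in $[0.9R_j,2.1R_j]$ because their speeds are at most $2\rho$.

**Step 3: the reflections.** By (5.3), each surviving incoming shock crosses each surviving mirror during $(t_{j-1},t_j)$. For small $\nu$ these interactions are solved exactly. They take place where $x\le A/2$, so Lemma 5.2 gives $\varphi\ge\kappa|s''|$ in Lemma 3.1. Each crossing therefore creates a 1-shock of strength at least
$$\frac\kappa4|s's''|\ge c\sigma N^{-j}.$$
We mark these 1-shocks when they are created. There are at least $2(N/8)^j$ of them.

**Step 4: the reflected shocks are separated.** Consider first two crossings on the same mirror. The incoming shocks are at least $g_{j-1}/2$ apart, so the crossing times differ by at least $g_{j-1}/4$. When the second reflected shock is created, the first one, if still followed, is at distance at least $g_{j-1}/8$.

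Now let $(t,x)$ and $(\tilde t,\tilde x)$ be crossings on different mirrors. By Step 2 and (5.3),
$$|\tilde x-x|\ge50R_{j-1}-2\rho|\tilde t-t|,\qquad|(\tilde x-x)-(\tilde t-t)|\le20R_{j-1}.$$
Hence $|\tilde t-t|\ge25R_{j-1}$, and so $|(\tilde x+\tilde t)-(x+t)|\ge30R_{j-1}$. Along a reflected shock, $x+t$ varies by $O(\sigma R_j)=o(R_{j-1})$ up to time $t_j$. The two reflected shocks therefore stay at distance at least $1$.

We can now apply Lemma 5.3 to the reflected shocks, with $g=g_{j-1}/8$. At most $C_*\sigma N^j=o(N^j)$ of them are discarded by time $t_j$. The survivors are joined to the origin by chains of fronts, so they lie in $|x|\le2t_j$. This proves the claim for $j$.

**Step 5: conclusion.** Since $m$ is even, the last generation consists of 3-shocks. Apply Lemma 5.3 to them on $[t_m,11A]$. At most $C_*\sigma N^{m+1}=o(N^m)$ are discarded. As $\sigma A=o(R_m)$, the others remain in $|x-t|\le10R_m$. ∎

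### 5.5. Conclusion of the proof of Proposition 4.1

**Step 1: the profile of $b^\nu$.** Fix $t\in[10A,11A]$. By Lemmas 5.1 and 5.2, for $x\ge2A$ the states of $U^\nu(t)$ lie in the slab where (3.4) holds. There $b$ is the component of $U$ along a fixed unit vector, and it jumps only at 3-fronts and non-physical fronts. On this half-line, $b^\nu(t)$ thus has total variation at most $C\sigma$ and positive variation at most $C\sigma^2$.

Let $s=c\sigma N^{-m}$ and $g\in(0,1]$ be the lower bounds for the strengths and the distances in Lemma 5.4. The open intervals of length $g$ centered at those shocks are disjoint. The positive variation exceeds $s/2$ in at most $C\sigma^2/s=o(N^m)$ of them. We therefore have at least $cN^m$ centers $x_i$, the same lower bound for all small $\nu$, such that
$$b^\nu(t,x)-b^\nu(t,\tilde x)\ge s/2\qquad\text{whenever }x_i-g/2<x<x_i<\tilde x<x_i+g/2. \tag{5.4}$$

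**Step 2: proof of property 2.** Let $P\in\Sigma_{K,r}$, with $K$ at most a quarter of this lower bound. For at least half of the centers, the corresponding interval contains no knot of $P$, and the variation of $b^\nu(t)$ on it is at most $C_*\sigma N^{-m}\le C_*s$.

On each such interval, the $L^1$ distance of $b^\nu(t)$ from the polynomials of degree at most $r$ is at least $cs$. Otherwise, after translating, subtracting constants and dividing by $s$, Helly's theorem would give a polynomial with a jump of size at least $1/2$. Summing over the intervals, we get
$$\|P-U^\nu(t)\|_{L^1(I)}\ge cN^ms\ge c\sigma .$$
Property 2 follows by letting $\nu\to0^+$.

**Step 3: localization of the viscous solution.** Let $\widetilde Z$ equal $\widehat U(t')$ on $[2A,18A]$, extended by its one-sided limits outside. Set $\tau=t''-t'\in[R_m,3R_m]$. The difference $W(t)=S_t^{\hat\varepsilon}Z-S_t^{\hat\varepsilon}\widetilde Z$ solves
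$$W_t+(BW)_x=\hat\varepsilon W_{xx}$$
for a matrix $B(t,x)$ with $|B|\le2$. With the weight $\phi=e^{-|x-10A|/\hat\varepsilon}$, integration by parts and Young's inequality give
$$\frac d{dt}\int\phi|W|^2\le\frac C{\hat\varepsilon}\int\phi|W|^2 .$$
Since $W(0)=0$ for $|x-10A|\le8A$, we obtain
$$\|W(\tau)\|^2_{L^2(I)}\le Ce^{(C\tau-6A)/\hat\varepsilon}.$$
As $\tau=o(A)$, the norm $\|W(\tau)\|_{L^1(I)}$ is $o(\sigma^2)$. It suffices to prove property 1 for $\widetilde Z$.

**Step 4: proof of property 1.** Letting $\nu\to0^+$ in Step 1, we see that $\widetilde Z$ takes values in the slab, and that its component $b$ has total variation at most $C\sigma$. By the maximum principle and uniqueness, $S_t^{\hat\varepsilon}\widetilde Z$ is obtained by solving the three viscous scalar equations with fluxes (3.4). Let $\tilde b$ be its component $b$ at time $\tau$. Then $\operatorname{TotVar}\tilde b\le C\sigma$.

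Take the centers $x_i$ of Step 1 at time $t''$. The variation of $\tilde b$ on $[x_i-2,x_i+2]$ exceeds $1/\tau$ for at most $C_*\sigma\tau=o(N^m)$ of them. For all the others we apply Lemma 3.4 in the variable $x-t$, which is possible because $1\le\hat\varepsilon\tau\le3$. We get $|\tilde b_x|\le C/\tau$ on $[x_i-1,x_i+1]$.

Set $\eta=s\tau/(8C)$. This number is of order $\sigma$, so $\eta<g/2$. By (5.4),
$$\int_{x_i-\eta}^{x_i+\eta}|\tilde b-b^\nu(t'')|\,dx\ge\int_0^\eta\Big(\frac s2-\frac{2Cu}\tau\Big)du\ge\frac{s\eta}4 .$$
Summing over the centers gives the lower bound $cN^ms^2\tau\ge c\sigma^2$. It does not depend on $\nu$, and we conclude by letting $\nu\to0^+$. ∎

### 5.6. Proof of Theorem 1.2

Property 1 was proved in §3.1. After rescaling $t$ and $x$ by the same factor, we may assume $T=2$. We may also assume that $\delta$ is small.

**Step 1: a solution with infinitely many focal points.** Set $\xi(v)=-\theta(7v/8)$. This function is nonincreasing and constant near each $w_n$. The points $x_n:=\xi(w_n)$ are distinct, and each is at positive distance from the set of the others.

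Let $f$ be the inverse of $v\mapsto\xi(v)-v$. Let $\psi$ be an even cutoff function, equal to $1$ near $0$ and nonincreasing in $|x|$. Then $\bar v_0:=\psi f$ satisfies $\bar v_0'\ge-1$. If the support of $\psi$ is small, then $\operatorname{TotVar}\bar v_0\le\delta/2$.

The solution $\bar v$ of the Burgers equation with datum $\bar v_0$ is smooth for $t<1$, and $(\bar v,0)$ solves (1.2). For $n\ge n_0$, with $n_0$ large, the values $\lambda$ close to $w_n$ are carried by the characteristics
$$x=x_n-\lambda(1-t).$$

Choose $\ell_n\in(0,1/2)$ with $20\ell_n\le\inf_{j\ne n}|x_n-x_j|$. Set $T_n=1-\ell_n$ and
$$\Delta_n=\{(t,x):0\le t\le1,\ |x-x_n|\le5\ell_n+2|t-T_n|\}.$$
Let $\Delta_n^-$ and $\Delta_n^+$ be the parts of $\Delta_n$ where $t\le T_n$ and $t>T_n$. Then
$$\overline{\Delta_j^+}\cap\Delta_n=\emptyset\qquad\text{for }j\neq n, \tag{5.5}$$
because a common point would give $|x_n-x_j|\le7\ell_n+9\ell_j$.

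**Step 2: one pattern near the $n$-th focal point.** Apply §4 with $w=w_n$, $m=2n(n+5)$ and $r=n$. Take $\omega$ so small that the description of the characteristics in Step 1 holds for $|\lambda-w|\le3\omega$. Define
$$h=N^{-m-n-3},\qquad\tau_*=\frac{100Ah}\omega,\qquad t_*=1-\tau_*,\qquad x_*=x_n-\tau_*w .$$
Shift the characteristic that carries $\lambda\in[w-3\omega,w+3\omega]$ by
$$\zeta(\lambda)=hX(\lambda)+\tau_*(\lambda-w).$$
By (4.1), $\zeta$ vanishes near the endpoints of this interval and $\|\zeta\|_{C^{n+1}}\le C_*/N$. The new characteristics are
$$x=x_*+hX(\lambda)-\lambda(t_*-t).$$
They do not cross before $t_*$. Together with the unchanged ones, they define a smooth solution $\Lambda$ of the Burgers equation for $t<t_*$. Its limit at $t_*$ satisfies $\Lambda(t_*,x_*+hx)=\Lambda_0(x)$ for almost every $|x|\le100A$.

Let $\psi_n$ be a cutoff function equal to $1$ for $|x-x_n|\le4\ell_n$ and supported in $|x-x_n|<5\ell_n$. Set
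$$\Phi_n(x)=\Gamma_{\sigma\psi_n(x)}\big(\Lambda(T_n,x)\big).$$
The function $\Phi_n-(\bar v(T_n),0)$ is smooth and supported in $|x-x_n|<5\ell_n$. It tends to $0$ in $C^{n+1}$ as $N\to\infty$.

The simple wave $\Gamma_\sigma(\Lambda)$ is a classical solution of (1.2) for $t<t_*$. By §2.1, for large $N$, every admissible solution with
$$U(T_n,x)=\Phi_n(x)\qquad\text{for }|x-x_n|\le5\ell_n \tag{5.6}$$
coincides with it on the trapezoid with base $|x-x_n|\le4\ell_n$, up to time $t_*$. Hence such a solution satisfies
$$U(t_*+ht,x_*+hx)=\widehat U(t,x)\qquad\text{for }0\le t\le11A,\ |x|\le20A. \tag{5.7}$$

**Step 3: construction of the initial datum.** We define by induction classical solutions $U^n$ on the sets
$$\Omega_n=\big([0,1)\times\mathbb R\big)\setminus\bigcup_{n_0\le j\le n}\Delta_j^+,$$
starting from $U^{n_0-1}=(\bar v,0)$. The solution $U^n$ will differ from $U^{n-1}$ only in $\Delta_n^-$.

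By (5.5), $U^{n-1}$ is smooth near $\Delta_n^-$ and equals $(\bar v,0)$ on the top side of this set. Multiplying by a cutoff function, we obtain a smooth compactly supported function $\bar U$ that coincides with $U^{n-1}$ near $\Delta_n^-$. We solve backward in time the symmetric hyperbolic problem
$$\partial_tW_n+\partial_x\big[F(\bar U+W_n)-F(\bar U)\big]=0,\qquad W_n(T_n)=\Phi_n-(\bar v(T_n),0).$$

The zero function solves this equation. By the classical local theory [12, Chapter 2], for large $N$ the solution $W_n$ exists and is smooth on $[0,T_n]$, and it tends to zero in $C([0,T_n];H^{n+1})$ as $N\to\infty$. By finite propagation speed, it is supported in $\Delta_n^-$. Extend $W_n$ by zero for $t>T_n$. Then $U^n:=U^{n-1}+W_n$ is a classical solution on $\Omega_n$.

We choose $N=N_n$ so large that
$$\sup_{t\le T_n}\|W_n(t)\|_{C^n}+\operatorname{TotVar}W_n(0)\le2^{-n-1}\delta,$$
and that the inequalities in Steps 4 and 5 hold. The constants in those steps do not depend on the other patterns.

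The supports of the data $U^n(0)$ are uniformly bounded. These data therefore converge in $C_c^\infty$ to a function $U_0$ with $\operatorname{TotVar}U_0\le\delta$. For $j\ge n$, the solution $U^j$ is classical on $\Delta_n^-$ and satisfies (5.6), by (5.5). By §2.1, the admissible solution with datum $U^j(0)$ also satisfies (5.6). Letting $j\to\infty$ and using $L^1$ stability, we find that $U(t)=S_tU_0$ satisfies (5.6), and hence (5.7), for every $n\ge n_0$.

**Step 4: proof of property 2.** Fix $n$ and set $\varepsilon_n=h/R_m\le N^{-2m-n-3}$. In the rescaled variables of (5.7), this viscosity becomes $\hat\varepsilon=1/R_m$. Let
$$e(t)=h^{-1}\|U^{\varepsilon_n}(t_*+ht)-U(t_*+ht)\|_{L^1}$$
be the rescaled error. Apply Proposition 4.1 with $Z(x)=U(t_*+ht',x_*+hx)$. By (2.1), the solution $S^{\hat\varepsilon}_{t''-t'}Z$ lies within $Le(t')$ of the rescaled viscous solution at time $t''$. Therefore
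$$Le(t')+e(t'')\ge c\sigma^2 .$$
Integrating over $t'$ and $t''$ and returning to the original variables, we get
$$E(\varepsilon_n)\ge c\,h^2R_m\sigma^2\ge cN^{-m-2n-10}.$$
On the other hand, since $m=2n(n+5)$,
$$\varepsilon_n^{1/2+1/n}\le N^{-m-2m/n}=N^{-m-4n-20}.$$
For $N_n$ large, we conclude that $E(\varepsilon_n)\ge\varepsilon_n^{1/2+1/n}$. Since $\varepsilon_n\to0$, property 2 follows.

**Step 5: proof of property 3.** Let $K_n=\lfloor cN^m\rfloor$, with $c$ as in Proposition 4.1. By that proposition and (5.7),
$$\int_0^2\operatorname{dist}_{L^1}\big(U(t),\Sigma_{K_n,n}\big)\,dt\ge c\,h^2A\sigma\ge cN^{-m-2n-7}.$$
We also have $K_n^{-1-1/n}\le C_*N^{-m-2n-10}$. For $N_n$ large, $K_n\ge n$ and the integral is at least $K_n^{-1-1/n}$. Since $\Sigma_{K,r}\subseteq\Sigma_{K,n}$ for $n\ge r$, property 3 follows. ∎

## Notation

| Symbol | Meaning | See |
|---|---|---|
| $S_t^\varepsilon$, $S_t$ | viscous and inviscid semigroups | §2.1 |
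| $U^\nu$ | front-tracking approximation | §2.2 |
| $v$, $y=(a,b)$ | coordinates in the state space | §3.1 |
| $\theta$, $w_n$ | rotation angle, and points where it stops being constant | §3.1 |
| $\omega$, $\sigma$ | amplitudes of $v-w$ and of $y$ | (3.6) |
| $G$ | linearized jump relation across a 2-shock | (3.7) |
| $N$, $m$ | mirrors per group, and number of groups | §4.1 |
| $R_j$, $A$ | length scales of the pattern | §4.1 |
| $\Gamma_\sigma$ | integral curve of $r_2$ | §4.2 |
| $\Pi_0,\Pi_1,\Pi_+$ | total charges created | §5.2 |

## References

[1] J. Anderson, S. Chaturvedi, C. Graham, *Shock formation in 1D conservation laws II: Vanishing viscosity*, arXiv:2506.17156.

[2] P. Baiti, H. K. Jenssen, *Blowup in $L^\infty$ for a class of genuinely nonlinear hyperbolic systems of conservation laws*, Discrete Contin. Dynam. Systems 7 (2001), 837–853.

[3] S. Bianchini, A. Bressan, *Vanishing viscosity solutions of nonlinear hyperbolic systems*, Ann. of Math. 161 (2005), 223–342.

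[4] A. Bressan, *Hyperbolic Systems of Conservation Laws. The One-Dimensional Cauchy Problem*, Oxford University Press, 2000.

[5] A. Bressan, L. Caravenna, W. Shen, *Local asymptotic patterns for viscous approximations of conservation laws*, arXiv:2605.00189.

[6] A. Bressan, T. Yang, *On the convergence rate of vanishing viscosity approximations*, Comm. Pure Appl. Math. 57 (2004), 1075–1109.

[7] L. Caravenna, L. V. Spinolo, *Schaeffer's regularity theorem for scalar conservation laws does not extend to systems*, arXiv:1505.00609.

[8] C. M. Dafermos, *Hyperbolic Conservation Laws in Continuum Physics*, 4th ed., Springer, 2016.

[9] R. A. DeVore, B. J. Lucier, *High order regularity for conservation laws*, Indiana Univ. Math. J. 39 (1990), 413–430.

[10] J. Goodman, Z. Xin, *Viscous limits for piecewise smooth solutions to systems of conservation laws*, Arch. Rational Mech. Anal. 121 (1992), 235–265.

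[11] N. N. Kuznetsov, *Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation*, USSR Comput. Math. Math. Phys. 16 (1976), 105–119.

[12] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.

[13] F. Şabac, *The optimal convergence rate of monotone finite difference methods for hyperbolic conservation laws*, SIAM J. Numer. Anal. 34 (1997), 2306–2318.

[14] D. G. Schaeffer, *A regularity theorem for conservation laws*, Adv. Math. 11 (1973), 368–386.

[15] T. Tang, Z.-H. Teng, *Viscosity methods for piecewise smooth solutions to scalar conservation laws*, Math. Comp. 66 (1997), 495–526.

[16] W.-C. Wang, *On $L^1$ convergence rate of viscous and numerical approximate solutions of genuinely nonlinear scalar conservation laws*, SIAM J. Math. Anal. 30 (1998), 38–52.

[17] S.-H. Yu, *Zero-dissipation limit of solutions with shocks for systems of hyperbolic conservation laws*, Arch. Rational Mech. Anal. 146 (1999), 275–370.
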